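# A short proof of the Gromov–Tischler theorem for stratified spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mj and Sen state that a compact stratified space with an integral, stratumwise closed 2-form embeds in $\mathbb{CP}^N$ so that the Fubini–Study form pulls back to the given form on every stratum. We prove this, under a weaker hypothesis, by an explicit formula and one elementary lemma. The embedding is $C^\infty$ on each stratum, and it is differentiable with injective differential on a whole ambient neighbourhood. The original argument asserts more, namely an embedding that is $C^\infty$ on a neighbourhood. We show that this is false in general, even with $C^1$ in place of $C^\infty$, and we determine when it holds.

## 1. Introduction

Throughout, "smooth" means $C^\infty$, and $X$ is a compact Whitney stratified subset of a smooth manifold $M$. In the language of [MS], $X$ is a compact abstractly stratified space with a smooth structure. The Fubini–Study form $\omega_N$ on $\mathbb{CP}^N$ is normalized so that a line has area $1$.

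### Previous results

Gromov [Gr] and Tischler [Ti] proved that a closed integral symplectic manifold embeds symplectically in some $\mathbb{CP}^N$. Tischler notes that the universal connections of Narasimhan and Ramanan [NR] also yield a universal integral closed 2-form. Popov treated noncompact manifolds (see [AG]). Araújo and Granja [AG] simplified the arguments of Tischler and Popov and made them parametric.

For stratified spaces, the only treatment I know is that of Mj and Sen. Their main theorem is the following.

> **Statement** ([MS, Theorems 1.3 and 4.4]). Let $\omega$ be a smooth 2-form near $X$ which is closed on each stratum and integral. Then there is an embedding $f:X\to\mathbb{CP}^N$, for some $N$, with $f^*\omega_N=\omega$ on each stratum.

Their definition of "integral" is recalled in §4. The symplectic case is the one where $\omega$ is nondegenerate on each stratum. Their argument builds a compression homotopy of a neighbourhood of $X$ and compares two de Rham complexes on $X$. It then corrects a map chart by chart, using the symplectic neighbourhood theorem.

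### What is new

**Theorem 1.** *Let a smooth closed 2-form $\omega_S$ be given on each stratum $S$ of $X$, and assume:*

**(I)** *there is $c\in H^2(X;\mathbb Z)$ whose image in $H^2(S;\mathbb R)$ is $[\omega_S]$ for every stratum $S$.*

*Then there are a neighbourhood $U\subset M$ of $X$, an integer $N$ and a map $f:U\to\mathbb{CP}^N$ such that:*

1. *$f$ is a homeomorphism onto its image, and is differentiable with injective differential at every point of $U$;*
2. *$f$ restricts to a smooth embedding of each stratum, and of $U\setminus X$;*
3. *$(f|_S)^*\omega_N=\omega_S$ for each stratum $S$, and $(f|_X)^*[\omega_N]=c$.*

*Moreover, the restrictions $\omega_S=\omega|_S$ of any form that is integral in the sense of [MS] satisfy* (I).

This proves the Statement, for all $X$ and $\omega$, with an embedding in the sense of items 1 and 2. Condition (I) is clearly necessary as well. The forms $\omega_S$ need not come from an ambient form, and need not be bounded.

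The Statement does not spell out the regularity of $f$ across strata, but the argument in [MS] asserts that $f$ is smooth on a neighbourhood of $X$. I do not prove that stronger assertion in general, because it is false.

**Theorem 2.** *There is a compact symplectic stratified space $(X,\omega)$, integral in the sense of [MS], for which no $C^1$ map $f$ from a neighbourhood of $X$ to any $\mathbb{CP}^N$ satisfies $f^*\omega_N=\omega$ on all strata.*

So "differentiable" in Theorem 1 cannot be improved to "$C^1$". Our formula does give a smooth embedding whenever one exists.

**Theorem 3.** *Let $\omega$ be a smooth 2-form near $X$ which is closed on each stratum.*

(a) *A smooth embedding $f$ of a neighbourhood of $X$ in some $\mathbb{CP}^N$, with $f^*\omega_N=\omega$ on all strata, exists if and only if $\omega$ agrees on all strata with a closed smooth form $\Omega$ near $X$ whose class is integral on $X$.*

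(b) *Let $U$ be a neighbourhood of $X$. Suppose $H:U\times[0,1]\to M$ is smooth, $H_0$ is the inclusion, $H_t(X)\subset X$ for all $t$, and $H_1(U)\subset X$. Then $H_1^*\omega$ is closed, and is cohomologous to a closed form $\Omega$ that agrees with $\omega$ on all strata. In particular,* (a) *applies if $[H_1^*\omega]$ is integral on $X$.*

The argument of [MS, §§4.2–4.3] uses the compression homotopy as such an $H$. Theorem 3 therefore recovers the smooth conclusion whenever that use is justified. Zimhony [Zi] constructs such homotopies for sets that are smoothly locally trivial with conical fibres.

In Theorem 3 the image $f(X)$ is again Whitney stratified. Neither the Statement nor Theorem 1 asserts this in general.

**The idea.** On each stratum, the error to be corrected is an exact form. We make no attempt to control its primitive near the lower strata. Any 1-form, however wild at infinity, is induced by a map to $\mathbb C^k$ that decays as fast as we please. The correction therefore extends by zero over the lower strata. This removes the compression homotopy, the comparison of de Rham complexes and the symplectic neighbourhood theorem from the proof.

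The whole construction is in §§2–3. Section 4 unwinds the definition of integrality in [MS]. Sections 5 and 6 prove Theorems 3 and 2, and are not needed for Theorem 1.

The local devices are classical. Inducing $a^2d\theta$ by a function $ae^{i\theta}$ comes from [NR]. Trading amplitude for frequency is Nash's twist [Na]. Merging disjointly supported terms into one coordinate is standard, and is used for this problem in [AG].

## 2. A formula and a lemma

On every $\mathbb C^k$ put
$$\lambda=\frac1{2\pi}\operatorname{Im}\sum_l\bar z_l\,dz_l .$$
Then $\omega_N$ is the form whose pullback to the unit sphere of $\mathbb C^{N+1}$ is $d\lambda$. For vector-valued maps $v,w$ and real functions $a,\theta$, differentiation gives
$$
\begin{aligned}
(v,w)^*\lambda&=v^*\lambda+w^*\lambda,\\
(v\otimes w)^*\lambda&=|w|^2\,v^*\lambda+|v|^2\,w^*\lambda,\\
(ae^{2\pi i\theta})^*\lambda&=a^2\,d\theta .
\end{aligned}\tag{1}
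$$
In particular, real-valued components contribute nothing.

Let $B^k\subset\mathbb C^k$ be the open unit ball, and let $N+1=(n+1)(k+1)$. Define
$$\Phi:\mathbb{CP}^n\times B^k\to\mathbb{CP}^N,\qquad \Phi([v],z)=\Big[\,v\otimes\big(\sqrt{1-|z|^2},\,z\big)\Big].$$
This map identifies $B^k$ with an affine chart of $\mathbb{CP}^k$ and then applies the Segre embedding, so it is a smooth embedding. Taking $|v|=1$ and using (1), we get
$$\Phi^*\omega_N=\omega_n+d\lambda. \tag{2}$$

Fix a smooth embedding $x=(x_1,\dots,x_m):M\to\mathbb R^m\subset\mathbb C^m$ with $|x|<1/2$. We measure distances in $\mathbb R^m$, so $M$ has diameter at most $1$.

**Lemma.** *Let $V\subset M$ be open, let $\beta$ be a smooth 1-form on $V$, and let $\delta:V\to(0,\infty)$ be continuous. There is a smooth map $g:V\to\mathbb C^{4m}$ with $g^*\lambda=\beta$ and $|g|\le\delta$.*

*Proof.* Write $\beta=\sum_l a_l\,dx_l$, where $(a_1,\dots,a_m)$ is the tangent vector field dual to $\beta$ in the Euclidean metric. Since
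$$a_l\,dx_l=\Big(\frac{a_l+1}2\Big)^2dx_l+\Big(\frac{a_l-1}2\Big)^2d(-x_l),$$
$\beta$ is a sum of $2m$ forms $b^2dq$ with $b,q$ smooth and real. By (1), after replacing $\delta$ by $\delta/(2m)$, it suffices to induce one such form by a map to $\mathbb C^2$.

Choose a proper smooth function $\tau:V\to\mathbb R$. Choose a real $\chi\in C_c^\infty((-1,1))$ with $\sum_{\nu\in\mathbb Z}\chi(t-\nu)^2=1$. The functions $\chi_\nu=\chi(\tau-\nu)$ have compact supports forming a locally finite family. Supports with distinct indices of the same parity are disjoint.

Choose constants $\epsilon_\nu>0$ with $\epsilon_\nu|b|\le\delta$ on $\operatorname{supp}\chi_\nu$, and set
$$z_\nu=\epsilon_\nu\,\chi_\nu\,b\;e^{2\pi i q/\epsilon_\nu^2},\qquad g=\Big(\sum_{\nu\text{ even}}z_\nu,\ \sum_{\nu\text{ odd}}z_\nu\Big).$$
Within each of the two sums the supports are disjoint. Hence, by (1),
$$g^*\lambda=\sum_\nu\chi_\nu^2\,b^2dq=b^2dq,\qquad |g|^2=\sum_\nu\epsilon_\nu^2\,\chi_\nu^2\,b^2\le\delta^2.\qquad\blacksquare$$

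## 3. Proof of Theorem 1: the embedding

Number the strata $S_1,\dots,S_r$ so that each comes after the strata in its frontier. Then each $X_j=S_1\cup\dots\cup S_j$ is closed. Put $X_0=\emptyset$.

**The class.** The set $X$ is triangulable [Go], so it is a retract of an open neighbourhood $U$ [Ha, Theorem A.7]. Since $\mathbb{CP}^\infty=K(\mathbb Z,2)$ and $X$ is compact, $c$ is the pullback of $[\omega_n]$ by a continuous map $X\to\mathbb{CP}^n$, for some $n$. Compose this map with the retraction and approximate. We obtain a smooth map $u:U\to\mathbb{CP}^n$ with $(u|_X)^*[\omega_n]=c$. By (I), there are smooth 1-forms $\alpha_j$ on $S_j$ with
$$\omega_{S_j}=(u|_{S_j})^*\omega_n+d\alpha_j .$$

**The corrections.** The open sets $V_j=U\setminus X_{j-1}$ decrease with $j$. The stratum $S_j=X_j\cap V_j$ is a closed submanifold of $V_j$, so every smooth 1-form on $S_j$ extends to $V_j$. We can therefore choose, one after another, smooth 1-forms $\beta_j$ on $V_j$ with
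$$(\beta_1+\dots+\beta_j)|_{S_j}=\alpha_j .$$
The Lemma gives smooth maps $g_j:V_j\to\mathbb C^{4m}$ with
$$g_j^*\lambda=\beta_j,\qquad |g_j|\le\frac1{2r}\operatorname{dist}(\,\cdot\,,X_{j-1})^2,$$
where the distance to $\emptyset$ is taken to be $1$. Extend $g_j$ by zero over $X_{j-1}$. The quadratic bound shows that $g_j$ is differentiable at each point of $X_{j-1}$, with zero differential. Thus $g_j$ is differentiable on all of $U$.

**The formula.** The map $(x,g_1,\dots,g_r)$ has squared norm at most $\frac14+\frac1{4r}<1$. So we may define
$$\boxed{\,f=\Phi\big(u,\ (x,g_1,\dots,g_r)\big)\,}$$

Item 1 holds because $u$ and the $g_j$ are differentiable, while $x$ and $\Phi$ are smooth embeddings.

All the $g_l$ are smooth on $U\setminus X$. On $S_j$, the map $g_l$ is smooth for $l\le j$ and zero for $l>j$. This gives item 2.

Since $x$ is real, (1) and (2) give, on $S_j$,
$$f^*\omega_N=u^*\omega_n+d(\beta_1+\dots+\beta_j)=u^*\omega_n+d\alpha_j=\omega_{S_j}.$$
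Finally, $f$ is homotopic to $\Phi(u,0)$, which is $u$ followed by a linear inclusion. Hence $(f|_X)^*[\omega_N]=c$, and item 3 holds. $\blacksquare$

## 4. Proof of Theorem 1: integral forms satisfy (I)

We recall the definition from [MS, §2.3 and Definition 4.3]. The punctured tube around each stratum $R$ is identified with a product $L_R\times(0,\infty)$, diffeomorphically on each stratum. Each ray $\{y\}\times(0,\infty)$ lies in a single stratum, and $(y,0)$ denotes its endpoint on $R$. Let $\psi$ be a smooth function which is $0$ on $[0,\epsilon]$, strictly increasing on $[\epsilon,3\epsilon]$, and $1$ beyond. Put
$$\Pi_R(y,t)=(y,t\psi(t)),$$
and let $\Pi_R$ be the identity off the punctured tube. The *compression* $\Pi$ is the composite of the maps $\Pi_R$.

The form $\omega$ is *integral* if the de Rham class of $\Pi^*\omega$ in $H^2(X;\mathbb R)$ comes from some $c\in H^2(X;\mathbb Z)$. This de Rham class is taken in Verona's sense [Ve]. On a stratum $S$ it restricts to the ordinary de Rham class, because restriction of forms is a map of resolutions of the constant sheaf. So the image of $c$ in $H^2(S;\mathbb R)$ is $[(\Pi^*\omega)|_S]$. We must check that this equals $[\omega|_S]$.

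The function $t\psi(t)$ has positive derivative on $(\epsilon,\infty)$ and maps this interval onto $(0,\infty)$. Let $\kappa$ be its inverse. Put $e_R(y,t)=(y,\kappa(t))$, and let $e_R$ be the identity off the punctured tube. Then $e_R$ restricts to a smooth map $S\to S$, and $\Pi_R\circ e_R=\mathrm{id}$. Sliding along rays shows that $e_R|_S$ is homotopic to the identity within $S$.

Compose the $e_R$ in the order opposite to that of the $\Pi_R$. We obtain a smooth map $e:S\to S$, homotopic to the identity, with $\Pi\circ e=\mathrm{id}_S$. Therefore
$$[(\Pi^*\omega)|_S]=e^*[(\Pi^*\omega)|_S]=[\omega|_S].\qquad\blacksquare$$

## 5. Proof of Theorem 3

(a) Given $f$, take $\Omega=f^*\omega_N$.

Conversely, given $\Omega$, choose $u$ as in §3 for an integral lift of $[\Omega]|_X$. The class of $\Omega-u^*\omega_n$ then vanishes on $X$. On a small enough neighbourhood $U'$, the inclusion is homotopic to the retraction onto $X$, along short geodesics that stay in the domain of this form. Hence $\Omega-u^*\omega_n=d\beta$ on $U'$.

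Apply the Lemma once, with $V=U'$ and $\delta=1/2$. Then $f=\Phi(u,(x,g))$ is a smooth embedding of $U'$ with $f^*\omega_N=\Omega$.

(b) After a cutoff we may assume that $\omega$ is defined on $M$. We claim that $\varphi^*d\omega=0$ for every smooth map $\varphi:P\to M$ from a manifold with $\varphi(P)\subset X$.

Given a nonempty open set $O\subset P$, let $j$ be the largest index such that $\varphi(O)$ meets $S_j$. Then $O\setminus\varphi^{-1}(X_{j-1})$ is a nonempty open set mapped into $S_j$, so $\varphi^*d\omega$ vanishes on it. Thus $\varphi^*d\omega$ vanishes on a dense set, which proves the claim.

Taking $\varphi=H_1$ shows that $H_1^*\omega$ is closed. As in [MS, §4.3], put $K\eta=\int_0^1\iota_{\partial_t}H^*\eta\,dt$. The homotopy formula gives
$$\Omega:=H_1^*\omega-dK\omega=\omega+K\,d\omega .$$
The claim for $\varphi=H|_{S\times[0,1]}$ shows that $K\,d\omega$ vanishes on each stratum $S$. $\blacksquare$

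## 6. Proof of Theorem 2

The example consists of two spheres tangent at a point. Let $t:S^2\to[0,1]$ be the normalized height, vanishing at the south pole $p$, and let $\theta\in\mathbb R/\mathbb Z$ be the longitude. Then $\sigma=dt\wedge d\theta$ is the round area form of total area $1$. Put $h(0)=0$ and
$$h(t)=C\big(e^{-1/t}\sin^2(\pi/t)+e^{-1/t^2}\big)\qquad(0<t\le1),$$
where $C>0$ is chosen so that $\int_0^1h\,dt=1$. Then $h(t)$ is a smooth function on $S^2$ that vanishes only at $p$.

In $M=S^2\times\mathbb R$, with last coordinate $y$, take
$$X=\{y=0\}\cup\{y=h(t)\},\qquad \omega=(1+y)\,\sigma .$$
The strata are the point $o=(p,0)$ and the two punctured spheres. The Whitney conditions hold because each sphere is a smooth submanifold through $o$. The form $\omega$ is smooth on $M$ and symplectic on every stratum.

**The form is integral.** The integrals of $\omega$ over the two spheres are $1$ and $2$. With the meridians as rays, the compression is $v\mapsto\psi(|v|)v$ in a chart at $o$ on each sphere. It is thus a smooth map of degree one on each sphere, so $\Pi^*\omega$ also has periods $1$ and $2$. The two spheres generate $H_2(X;\mathbb Z)$, so $\omega$ is integral.

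**There is no $C^1$ solution.** Suppose $f$ is $C^1$ near $o$, and that $\Omega=f^*\omega_N$ agrees with $\omega$ on the strata. For large integers $k$, the solid
$$W_k=\{t\le1/k,\ 0\le y\le h(t)\}$$
lies in a fixed compact neighbourhood of $o$, on which $\Omega$ is continuous and hence bounded.

The solid $W_k$ is a smooth 3-chain, parametrized by $(\xi,s)\mapsto(\xi,s\,h(t(\xi)))$ on $\{t\le1/k\}\times[0,1]$. Stokes' theorem gives $\int_{\partial W_k}f^*\omega_N=0$ for smooth maps $f$, and hence for $C^1$ maps by approximation.

The boundary $\partial W_k$ consists of a disc in each sphere and the wall
$$Z_k=\{t=1/k,\ 0\le y\le h(1/k)\}.$$
The integrals of $\omega$ over the two discs differ by $\int_0^{1/k}h\,dt$. The wall has bounded circumference and height $h(1/k)=Ce^{-k^2}$. Therefore
$$\int_0^{1/k}h\,dt=\Big|\int_{Z_k}\Omega\Big|=O\big(e^{-k^2}\big).$$
On the other hand, substituting $s=1/t$ gives
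$$\int_0^{1/k}h\,dt\ \ge\ C\int_k^{k+1}e^{-s}\sin^2(\pi s)\,\frac{ds}{s^2}\ \ge\ \frac{C\,e^{-k-1}}{2(k+1)^2}.$$
These two estimates contradict each other for large $k$. $\blacksquare$

**Remark.** The same estimate shows that no closed smooth form near $o$ agrees with $\omega$ on the strata. This is a failure of the Poincaré lemma on a singular set, in the spirit of Reiffen's analytic examples [Re]; see [Ta] for smooth versions of those.

By Theorem 3(b), this $X$ admits no smooth homotopy $H$ of the kind described there. Zimhony [Zi, §1.1] suspected that such Whitney stratified sets exist. This also locates the gap in [MS, §4.3]. There the compression homotopy is differentiated as a smooth map on $U\times[0,1]$, although the product structures that define it are smooth only along strata.
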